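\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\title[Smoothability in arbitrary genus]{Higher valent vertices and smoothability of tropical curves of arbitrary genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study when a superabundant tropical curve comes from an algebraic curve. In genus one, Nishinou showed that higher valent vertices remove the obstruction as soon as the edges at the loop span the ambient space, and he counted the corresponding degenerate curves by lattice points in a parallelotope. We extend both results to every genus. The spanning condition becomes an inequality between the dimension of a space of stresses of the graph and the number of edges which detect it. Both inequalities are sharp in every genus greater than one. We also show that the most direct generalization of the spanning condition is insufficient, and that it becomes sufficient when the weights are multiplied by any large integer.
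\end{abstract}
\maketitle

\section{Introduction}
A degenerating family of curves in an algebraic torus determines a balanced graph in $\R^n$, its tropical curve. A tropical curve which arises in this way is called smoothable. Following \cite{NS}, one studies smoothability in two steps. One first looks for a degenerate algebraic curve, called a pre-log curve, with the given dual graph, and one then tries to deform it. Both steps can be carried out for regular tropical curves, whose loops impose independent conditions on the edge lengths \cite{Tyo, CFPU, N1}. For the remaining curves, which we call superabundant, either step can fail.

Genus one is now well understood. Speyer \cite{S} found the well-spacedness condition on edge lengths. Nishinou \cite[Theorems 1 and 2]{N1} showed that higher valent vertices provide a different mechanism. If the edges at the vertices of the loop span $\R^n$, then every pre-log curve is smoothable whatever the lengths are, and the families of pre-log curves are counted by lattice points. The second step in genus one was settled in \cite{N2, RSW}. Cela and Koyama \cite{CK} recently proved a full correspondence theorem in genus one, in which such lattice point counts appear as multiplicities.

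In higher genus there are necessary conditions \cite{Ka}, new kinds of non-smoothable curves \cite{Ko}, and sufficient conditions for chains of loops \cite{JR} and for certain curves of genus two \cite{LNR}. A remark in \cite[Section 7]{N1} announces that a suitable transversality condition makes pre-log curves of higher genus smoothable, but the condition is not given there, and we do not know of one in the literature. In this paper we give such a condition, for every genus, dimension and valence, with the optimal constant.\\

Let $h\colon\Gamma\to\R^n$ be a tropical curve, and write $u_f$ for the weighted direction of a flag $f$. A \emph{stress} is a 1-cycle $\xi=(\xi_f)$ on $\Gamma$ with coefficients in $(\Q^n)^\vee$ such that $\langle\xi_f,u_f\rangle=0$ for all $f$. The space $S$ of stresses is zero exactly when the curve is regular. Let $L\subset\Gamma$ be the union of the supports of the stresses. For distinct flags $f,f'$ at the same vertex, put
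\begin{equation}\label{eq:sigma}
\sigma_{ff'}(\xi)=\langle\xi_f,u_{f'}\rangle+\langle\xi_{f'},u_f\rangle .
\end{equation}
We say that $f$ \emph{detects} a subspace $A\subset S$ if some $\sigma_{ff'}$ is not zero on $A$. For $f$ outside $L$, this means that $u_f$ is not annihilated by all the values which elements of $A$ take at its vertex. Detection occurs only at vertices of valence at least four.

Let $k_v(A)$ be the number of flags at $v$ which detect $A$, and let $o_v(A)$ be the number of these which lie outside $L$. Put
\begin{equation}\label{eq:c}
c(A)=\sum_v\max\bigl(o_v(A),\ \tfrac14k_v(A)\bigr),
\end{equation}
with the convention that $c(A)=\infty$ if $o_v(A)>0$ at some 2-valent vertex $v$ of $L$. Our first result is the following (see Theorem \ref{thm:smooth} for a stronger statement).

\begin{thm}\label{thm:1}
Let $(\Gamma,h)$ be a tropical curve of any genus. Assume that
\[
c(A)>2\dim A-2
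\]
for every nonzero subspace $A\subset S$. Then every pre-log curve of type $(\Gamma,h)$ is smoothable.
\end{thm}

A slightly stronger inequality also settles the first step (see Theorem \ref{thm:count} for the precise statement).

\begin{thm}\label{thm:2}
Assume that $c(A)>2\dim A$ for every nonzero subspace $A\subset S$. There are an explicit half-open parallelotope $P$ and a finite union of hyperplanes $\mathcal H$ such that the families of pre-log curves of type $(\Gamma,h)$ correspond bijectively to the lattice points of $P\setminus\mathcal H$. The curve $(\Gamma,h)$ is smoothable if and only if there is such a point.
\end{thm}

In genus one, a stress is a covector annihilating the directions of the loop. If the edges at the loop span $\R^n$, then $c(A)=\infty$ for all $A\neq0$. Otherwise $c(A)=0$ for some $A\neq 0$. So in genus one both hypotheses are exactly Nishinou's. In general they do not involve the edge lengths, and it suffices to test the finitely many subspaces cut out by some of the forms $\sigma_{ff'}$. One consequence is that a tropical curve is smoothable whenever every $A\neq0$ is detected by more than $8\dim A$ flags (Corollary \ref{cor:uncond}).

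Neither inequality can be weakened, for any value of $\dim A$ greater than one.

\begin{thm}\label{thm:3}
For every $g\geq2$ there are tropical curves of genus $g$ with $\dim S=g$ of each of the following kinds.
\begin{enumerate}
\item $c(A)=2g-2$ for all $A\neq0$, pre-log curves exist, and none of them is smoothable.
\item $c(A)=2g$ for all $A\ne0$, the set $P\setminus\mathcal H$ contains a lattice point, and there is no pre-log curve.
\end{enumerate}
\end{thm}

Theorem \ref{thm:1} also becomes false if the factor $\frac14$ in \eqref{eq:c} is increased (Example \ref{ex:quarter}).

One might have hoped for more. In genus one the spanning condition says that some 3-valent resolution of the vertices is regular, and this makes sense in every genus. However, the curves in Theorem \ref{thm:3}(1) have such a resolution, so this direct generalization of Nishinou's theorem fails in every genus $g\geq2$. It does hold up to multiples (see Theorem \ref{thm:mult}).

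\begin{thm}\label{thm:4}
Assume that $(\Gamma,h)$ has a regular 3-valent resolution. Then for every sufficiently large integer $d$, the tropical curve obtained by multiplying all the weights by $d$ is smoothable.
\end{thm}

These results do not decide the smoothability of all tropical curves. When our inequalities fail the edge lengths matter, already in genus one.

The proof in \cite{N1} shows that an obstruction group vanishes. We estimate dimensions instead. In Section \ref{sec:dim} we show that the relevant property is that the space of pre-log curves has the expected dimension. In Section \ref{sec:high} we bound the excess dimension by an inequality resembling Clifford's. In Section \ref{sec:count} we find the components of this space by counting points over finite fields. Section \ref{sec:ex} contains the examples. The last of them answers a question from \cite{N1}.

\section{Preliminary}\label{sec:pre}
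Let $N\cong\Z^n$, let $M$ be its dual, and let $T=N\otimes\C^*$. For $u\in N$ and $z\in\C^*$ we write $z^u\in T$, and for $m\in M$ and $\gamma\in T$ we write $\gamma^m\in\C^*$.

\subsection{Tropical curves and stresses}
Let $\Gamma$ be a finite connected graph which may have unbounded edges. We write $V$, $E$, $F$ for the sets of vertices, bounded edges and flags, and $F_v$ for the set of flags at $v$. The vertex of a flag $f$ is $v(f)$. If $f$ lies on a bounded edge, the other flag of this edge is $\bar f$.

\begin{defn}
A \emph{tropical curve} $(\Gamma,h)$ is given by points $h(v)\in N_\Q$, vectors $u_f\in N$ and lengths $\ell_e\in\Q_{>0}$ such that $\sum_{f\in F_v}u_f=0$ for each vertex $v$, and
\[
u_{\bar f}=-u_f,\qquad h(v(\bar f))-h(v(f))=\ell_eu_f
\]
for each bounded edge $e=\{f,\bar f\}$. Its \emph{genus} $g$ is the first Betti number of $\Gamma$.
\end{defn}

We suppress 2-valent vertices and assume $|F_v|\geq3$. Thus $\Gamma$ is the dual graph written $\Gamma_{\varphi_0}$ in \cite{N1}. Edges may overlap or be contracted, and we do not assume that $(\Gamma,h)$ deforms to a 3-valent curve. After a dilation we may assume $h(v)\in N$ and $\ell_e\in\Z$.

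\begin{defn}
A \emph{stress} is an element $\xi\in M_\Q^F$ which is zero on the unbounded edges and satisfies
\[
\xi_{\bar f}=-\xi_f,\qquad\sum_{f\in F_v}\xi_f=0,\qquad\langle\xi_f,u_f\rangle=0 .
\]
We write $S$ for the space of stresses, $s=\dim S$, and $\Lambda=S\cap M^F$.
\end{defn}

For 3-valent curves these are the compatible labellings of \cite[Section 3]{N1}. We regard $\sigma(\xi)=(\sigma_{ff'}(\xi))$, defined by \eqref{eq:sigma}, as a symmetric array. Its rows sum to zero:
\begin{equation}\label{eq:row}
\sum_{f'\in F_v\setminus\{f\}}\sigma_{ff'}(\xi)=-2\langle\xi_f,u_f\rangle=0\qquad(f\in F_v).
\end{equation}

\subsection{Pre-log curves}
Let $X\subset\C^F$ be the open set where $x_f\neq x_{f'}$ for any two flags at the same vertex. A point $x\in X$ defines a stable marked curve $C_x$. It has one copy of $\mathbb P^1$ for each vertex, the points $x_f$ and $x_{\bar f}$ are identified, and the remaining points $x_f$ are marked. For $\gamma\in T^V$ put
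\[
\varphi_v(z)=\gamma_v\prod_{f\in F_v}(z-x_f)^{u_f},\qquad
\lambda_f(x)=\prod_{f'\in F_{v(f)}\setminus\{f\}}(x_f-x_{f'})^{u_{f'}} .
\]

\begin{defn}
The pair $(x,\gamma)$ is a \emph{pre-log curve of type $(\Gamma,h)$} if there is $y\in(\C^*)^E$ such that
\begin{equation}\label{eq:match}
\gamma_{v(\bar f)}\lambda_{\bar f}=\gamma_{v(f)}\lambda_f\,y_e^{u_f}
\qquad\text{for all }e=\{f,\bar f\}\in E.
\end{equation}
\end{defn}

This says that the two branches at each node meet the toric divisor of the edge at the same point.

\begin{defn}
A \emph{smoothing} of $(x,\gamma)$ consists of a holomorphic family of stable marked curves over a disc with central fiber $C_x$, and a meromorphic map $\varphi$ from its total space to $T$. Writing $t$ for a suitable power of the coordinate of the disc, we require the following.
\begin{enumerate}
\item The total space has local equation $zw=t^{\ell_e}$ at the node $e$.
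\item For $t\neq0$, the map $\varphi$ is holomorphic off the marked points and has order $u_f$ at the marked point of $f$.
\item The restriction of $t^{-h(v)}\varphi$ to the component of $v$ is $\varphi_v$.
\end{enumerate}
If a smoothing exists, we call both $(x,\gamma)$ and $(\Gamma,h)$ \emph{smoothable}.
\end{defn}

These are the notions of \cite{NS, N1}, written in the coordinates of the torus, with the components over 2-valent vertices omitted. As usual, a smoothing keeps the contact orders with the toric boundary.

Order the flags so that those of $L$ come last. Let $\Pi$ be the set of pairs $f<f'$ at a common vertex. For $\kappa\in\Z^\Pi$ write $x^\kappa=\prod(x_f-x_{f'})^{\kappa_{ff'}}$. For $\xi\in\Lambda$ define
\[
\Phi_\xi(x)=\prod_{f\in F}\lambda_f(x)^{\xi_f}=\varepsilon(\xi)\,x^{\sigma(\xi)},
\qquad
\varepsilon(\xi)=\prod_{(f,f')\in\Pi}(-1)^{\langle\xi_{f'},u_f\rangle}.
\]
These functions give a map $\Phi\colon X\to\Hom(\Lambda,\C^*)$, and we put $Z=\Phi^{-1}(1)$. By \eqref{eq:row}, $\Phi$ is invariant under M\"obius transformations at each vertex, so it factors through $\prod_vM_{0,F_v}$. The following is the usual gluing condition (compare \cite[Section 7]{N1} and \cite[Section 5]{CK}).

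\begin{lem}\label{lem:Z}
The equations \eqref{eq:match} have a solution $(\gamma,y)$ if and only if $x\in Z$. The solutions then form a coset of a group of dimension $n|V|+|E|-n|E|+s$.
\end{lem}
\begin{proof}
Choose one flag $f$ on each bounded edge. The equations say that $(\lambda_{\bar f}/\lambda_f)_e\in T^E$ is the image of $(\gamma,y)$ under the homomorphism
\[
(\gamma,y)\mapsto\bigl(\gamma_{v(f)}\gamma_{v(\bar f)}^{-1}y_e^{u_f}\bigr)_e .
\]
The characters of $T^E$ which are trivial on its image are exactly the elements of $\Lambda$.
\end{proof}

A \emph{family} of pre-log curves is the set of pre-log curves over one irreducible component of $Z$. Every component has codimension at most $s$ in $X$.

\section{Dimension of the space of pre-log curves and smoothability}\label{sec:dim}

\subsection{Equations of a smoothing}\label{subsec:eq}
Fix $x^0\in X$ and a small neighborhood $B$ of $(x^0,0)$ in $X\times\C^E$. Put $z_f=z-x_f$. For $(x,q)\in B$, let $C_{x,q}$ be obtained from $C_x$ by replacing a neighborhood of each node $e$ by the neck $z_fz_{\bar f}=q_e$. The induced map from $B$ to the Kuranishi space of the marked curve $C_{x^0}$ is a submersion \cite[Chapter XI]{ACG}.

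The sections of the dualizing sheaf of $C_{x,q}$ with at most simple poles at the marked points form a vector bundle on $B$. Integrate them over fixed small circles around the points $x_f$. This identifies them with the $\C$-valued functions on $F$ which sum to zero at each vertex and on each bounded edge. Indeed, this is clear for $q=0$, so it holds on $B$ after shrinking. Hence there is a unique $N_\C$-valued form $\eta$ with integrals $2\pi iu_f$, and it is holomorphic in $(x,q)$.

On the part of $C_{x,q}$ belonging to $v$, the map $\exp\int_\infty^z\eta$ to $T$ is single valued. On the neck $e$ we can write
\[
\eta=\bigl(u_f+a(z_f)+b(z_{\bar f})\bigr)\frac{dz_f}{z_f},
\]
where $a,b$ are holomorphic, also in $(x,q)$, and $a(0)=b(0)=0$. So $\eta=d\log(z_f^{u_f}\psi_e)$ for a holomorphic map $\psi_e$ to $T$, which equals $1$ at the node when $q_e=0$. The maps of the two adjacent vertices therefore have the form
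\[
\lambda_f(x,q)\,z_f^{u_f}\psi_e,\qquad\lambda_{\bar f}(x,q)\,z_{\bar f}^{u_{\bar f}}\psi_e
\]
on the neck. Here $\lambda_f\colon B\to T$ is holomorphic and $\lambda_f(x,0)=\lambda_f(x)$.

Now put $q_e=t^{\ell_e}y_e$. The maps $t^{h(v)}\gamma_v\exp\int_\infty^z\eta$ agree on the necks if and only if \eqref{eq:match} holds with $\lambda_f=\lambda_f(x,q)$. Let $\mathcal W$ be the analytic set of points $(x,\gamma,y,t)$ defined by these $n|E|$ equations, and let $\mathcal W_t$ be its fibers.

A holomorphic disc in $\mathcal W$, centered on $\mathcal W_0$ and not contained in it, gives a smoothing. Conversely, consider a smoothing of a pre-log curve with $x$ near $x^0$. Its family of curves is pulled back from $B$, with $q_e/t^{\ell_e}$ a unit. Also $d\log\varphi=\eta$, since the two forms have the same integrals over the circles. So every such smoothing comes from a disc in $\mathcal W$. By the curve selection lemma, \emph{$(x,\gamma)$ is smoothable if and only if $(x,\gamma,y,0)$ lies in the closure of $\mathcal W\setminus\mathcal W_0$ for some $y$.}

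\subsection{The dimension criterion}
The first part of the next statement is an instance of the principle that proper intersections lift (compare \cite{OP}). The second part is a comparison of dimensions, of a kind also used in \cite{Ko}.

\begin{prop}\label{prop:lift}
\begin{enumerate}
\item If $Z$ has codimension $s$ at $x$, then every pre-log curve $(x,\gamma)$ is smoothable.
\item Assume that no edge is contracted, and that there are at least $2g-1$ unbounded edges in each of $n$ linearly independent directions. If $Z$ has a component of codimension less than $s$, then some pre-log curve is not smoothable.
\end{enumerate}
\end{prop}
\begin{proof}
Put $d_0=|F|+n|V|+|E|-n|E|$. Every component of $\mathcal W$ has dimension at least $d_0+1$. By Lemma \ref{lem:Z}, the dimension of $\mathcal W_0$ at a point over $x$ is $d_0+s-\codim_xZ$. In case (1) this is $d_0$, so no component of $\mathcal W$ through the point lies in $\mathcal W_0$. This proves (1).

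For (2), take $x^0$ on the given component, so that $\dim\mathcal W_0>d_0$. Let $C$ be a smooth curve of genus $g$ with distinct marked points $p_f$, and consider the map
\[
(p_f)\mapsto\sum_fu_f\otimes p_f\in N\otimes\operatorname{Jac}(C).
\]
A covector annihilating the image of its differential is an $M_\C$-valued holomorphic form $\omega$ such that $\langle\omega,u_f\rangle$ vanishes at $p_f$ for all $f$. For each of the $n$ given directions $u$, the form $\langle\omega,u\rangle$ then has $2g-1$ zeros. So $\omega=0$, and the map is a submersion.

For $t\ne0$, the set $\mathcal W_t$ therefore lies over a subset of codimension $ng$ in $B$. Given $(x,q)$ and $t$, the value of $y$ is determined, and $\gamma$ is determined by a single $\gamma_v$. Hence
\[
\dim\mathcal W_t\leq|F|+|E|-ng+n=d_0 .
\]
Thus the closure of $\mathcal W\setminus\mathcal W_0$ meets $\mathcal W_0$ in dimension at most $d_0$. Since no $u_f$ is zero, the projection $(x,\gamma,y)\mapsto(x,\gamma)$ has finite fibers on $\mathcal W_0$. So the pre-log curves form a set of dimension greater than $d_0$, and they cannot all be smoothable.
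\end{proof}

\begin{cor}\label{cor:iff}
Assume that no edge is contracted. The following are equivalent.
\begin{enumerate}
\item Every component of $Z$ has codimension $s$.
\item For every tropical curve obtained from $(\Gamma,h)$ by replacing unbounded edges by trees, all pre-log curves are smoothable.
\end{enumerate}
\end{cor}
\begin{proof}
Such a replacement does not change $S$, and it multiplies $X$ and $Z$ by the same factor. One replacement suffices to create the unbounded edges required in Proposition \ref{prop:lift}(2).
\end{proof}

\subsection{Multiples of a tropical curve}
A \emph{3-valent resolution} of $(\Gamma,h)$ is obtained by replacing each vertex $v$ by a 3-valent tree with ends $F_v$. The vectors of the new edges are determined by balancing, and no lengths are chosen. The resolution is \emph{regular} if it has no nonzero stress. The \emph{$d$-th multiple} of $(\Gamma,h)$ has vectors $du_f$ and lengths $\ell_e/d$. It has the same lattice $\Lambda$, and its space $Z$ is $Z_d=\{\Phi^d=1\}$.

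\begin{thm}\label{thm:mult}
The following are equivalent.
\begin{enumerate}
\item $(\Gamma,h)$ has a regular 3-valent resolution.
\item The map $\Phi$ is dominant.
\item $Z_d$ has a component of codimension $s$ for some $d\ge1$.
\item $Z_d$ has a component of codimension $s$ for all sufficiently large $d$.
\end{enumerate}
In this case the $d$-th multiple is smoothable for all sufficiently large $d$. If all valences are at most four, it is also smoothable whenever $6$ divides $d$.
\end{thm}
\begin{proof}
A new edge of a resolution separates a subset $I$ of some $F_v$ from its complement. Put
\[
\sigma_I(\xi)=\Bigl\langle\sum_{f\in I}\xi_f,\sum_{f\in I}u_f\Bigr\rangle=\sum_{f<f'\text{ in }I}\sigma_{ff'}(\xi).
\]
The stresses of the resolution are the $\xi\in S$ with $\sigma_I(\xi)=0$ for all new edges. On the other hand, $\sigma_I(\xi)$ is the order of $\Phi_\xi$ along the boundary divisor $D_I$ of $\overline{\mathcal M}=\prod_v\overline M_{0,F_v}$, and the resolutions are the zero dimensional strata of $\overline{\mathcal M}$.

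If (1) holds, the forms $d\log\Phi_\xi$ for a basis of $\Lambda$ are independent in the logarithmic cotangent space at such a stratum. This gives (2). If (2) holds, these $\Phi_\xi$ are algebraically independent. So there is a real valuation on $\C(\overline{\mathcal M})$, trivial on $\C$, which gives them $\Q$-linearly independent values. Consider the divisors $D_I$ through its center. If all the corresponding $\sigma_I(\xi)$ vanish, then $\Phi_\xi$ has value zero, so $\xi=0$. Any zero dimensional stratum contained in these divisors gives (1).

If (2) holds, the fibers of $\Phi$ outside the zero set of some nonzero polynomial are nonempty and of codimension $s$. When $d$ exceeds its degree, this polynomial does not vanish at all $d$-torsion points. This gives (4), hence (3). The theorem on the dimension of fibers shows that (3) implies (2). Smoothability follows from Proposition \ref{prop:lift}(1).

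Finally, let all valences be at most four, and let $z_v$ be the cross ratios at the 4-valent vertices. Up to sign, $\Phi_\xi$ is a monomial in the $z_v$ and $1-z_v$. By (2), the matrix $\bigl(z_v(1-z_v)\,\partial\log\Phi_\xi/\partial z_v\bigr)$ has a nonzero minor of size $s$. This minor has degree at most one in each $z_v$, so it is nonzero at some point with all $z_v=e^{\pm\pi i/3}$. There $\Phi$ is a submersion and $\Phi^6=1$.
\end{proof}

This proves Theorem \ref{thm:4}. The functions $\Phi_\xi$ with $\xi\in A\cap\Lambda$ depend only on the flags which detect $A$. So the conditions above force $\sum_vk_v(A)\geq\dim A$. We next show that eight times as many flags already guarantee the expected dimension for $d=1$.

\section{Higher valent vertices and smoothability}\label{sec:high}
For a subspace $A\subset S$, let $G(A)$ be the graph on $F$ in which two flags at the same vertex are adjacent if $\sigma_{ff'}$ is not zero on $A$. Its non-isolated points are the flags which detect $A$. A set of flags is \emph{independent} if no two of them are adjacent.

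\begin{defn}
Let $\alpha_v(A)$ be the largest size of an independent set of flags at $v$ which detect $A$. We put $c^*(A)=\infty$ if some flag has exactly two neighbors in $G(A)$, and otherwise
\[
c^*(A)=\sum_v\max\bigl(\alpha_v(A),\ \tfrac14k_v(A)\bigr).
\]
\end{defn}

The flags outside $L$ are independent. If one of them detects $A$ at a 2-valent vertex of $L$, then it has exactly two neighbors by \eqref{eq:row}. Hence $c^*(A)\geq c(A)$. This remains true if $L$ is replaced by the support of $A$ in the definition of $c(A)$. So the following contains Theorem \ref{thm:1}.

\begin{thm}\label{thm:smooth}
Assume that $c^*(A)>2\dim A-2$ for every nonzero subspace $A\subset S$. Then every component of every fiber of $\Phi$ has codimension $s$, and every pre-log curve of type $(\Gamma,h)$ is smoothable.
\end{thm}

\subsection{An estimate at one vertex}
The equations in the next lemma describe the critical points of a monomial in the differences $x_f-x_{f'}$. In physics they are known as the scattering equations \cite{CHY}.

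\begin{lem}\label{lem:local}
Let $K_0\subset K$ be fields of characteristic zero. Let $x_f$ be finitely many distinct elements of $K$, and let $(\sigma_{ff'})$ be a symmetric array with entries in $K_0$. Let $W$ be a set of indices such that $x_f\in K_0$ for $f\notin W$. Assume that for each $f\in W$ the row of $f$ is nonzero and
\begin{equation}\label{eq:scat}
\sum_{f'\neq f}\frac{\sigma_{ff'}}{x_f-x_{f'}}=0 .
\end{equation}
Put $\delta=|W|-\trdeg_{K_0}K_0(x_f:f\in W)$. Then:
\begin{enumerate}
\item $\delta\geq|I|$ for every $I\subset W$ such that $\sigma_{ff'}=0$ for all $f,f'\in I$.
\item $\delta\geq|W|/4$.
\end{enumerate}
\end{lem}
\begin{proof}
For $f\in I$, the element $x_f$ is a zero of the nonzero rational function $\sum_{f'}\sigma_{ff'}/(z-x_{f'})$. The coefficients of this function lie in the field $K_0(x_{f'}:f'\in W\setminus I)$. This proves (1).

Choose $W_0\subset W$ indexing a transcendence basis, so that $|W_0|=|W|-\delta$. Choose a maximal collection of disjoint pairs $\{f_i,f_i'\}\subset W_0$, $1\le i\le\nu$, with $\sigma_{f_if_i'}\neq0$. Part (1) applies to the remaining elements of $W_0$ and gives $|W|-\delta-2\nu\leq\delta$. It remains to prove $\nu\leq\delta$.

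Differentiating \eqref{eq:scat} over $K_0$ gives linear relations among the $dx_f$, $f\in W$. Their matrix has off-diagonal entries $\sigma_{ff'}/(x_f-x_{f'})^2$. Since the $dx_f$ span a space of dimension $|W|-\delta$, this matrix has rank at most $\delta$. Its minor with rows $f_1,\dots,f_\nu$ and columns $f_1',\dots,f_\nu'$ is a rational function of algebraically independent variables. Multiplying it by $\prod_i(x_{f_i}-x_{f_i'})^2$ and then setting $x_{f_i'}=x_{f_i}$ gives $\prod_i\sigma_{f_if_i'}\neq0$. So the minor is nonzero and $\nu\leq\delta$.
\end{proof}

\subsection{The global estimate}
In the next proposition, $S$ may be any $\Q$-vector space of dimension $s$ with a linear map $\sigma$ to arrays whose rows sum to zero. We use this generality in Section \ref{sec:count}.

\begin{prop}\label{prop:cliff}
Let $Y\subset X$ be an irreducible subvariety on which $x^{\sigma(\xi)}$ is constant whenever $\sigma(\xi)$ is integral. Then there is a subspace $A\subset S$ with $c^*(A)<\infty$ and
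\[
\codim Y\ \geq\ s-\dim A+\tfrac12c^*(A).
\]
\end{prop}
\begin{proof}
Let $K=\C(Y)$. For $\xi\in S\otimes K$, let $\partial_f(\xi)$ be the left side of \eqref{eq:scat} for the array $\sigma(\xi)$ at the vertex $v(f)$. Logarithmic differentiation and linearity give
\begin{equation}\label{eq:rel}
\sum_{f\in F}\partial_f(\xi)\,dx_f=0\quad\text{in }\Omega_{K/\C},\qquad\xi\in S\otimes K.
\end{equation}
For $J\subset F$, put $K_J=\C(x_f:f\in J)$ and
\begin{align*}
A_J&=\{\xi\in S\mid\text{the row of $f$ in $\sigma(\xi)$ is zero for all }f\notin J\},\\
H_J&=\{\xi\in S\otimes K\mid\partial_f(\xi)=0\text{ for all }f\notin J\}.
\end{align*}
Let $J_0=\emptyset$. Let $J_{i+1}$ consist of $J_i$ and all flags whose row is not identically zero on $H_{J_i}$. Then
\[
A_{J_i}\otimes K\subset H_{J_i}\subset A_{J_{i+1}}\otimes K .
\]
The sequence becomes constant at some $J_r$. We take $A=A_{J_r}$, so that $H_{J_r}=A\otimes K$.

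If $f\in J_{i+1}\setminus J_i$, there is $\xi\in H_{J_i}$ for which the row of $f$ is nonzero and $\partial_f(\xi)=0$. This row sums to zero and the points at $v(f)$ are distinct, so the row has at least three nonzero entries. Hence the flags which detect $A$ are exactly those of $J_r$, and each has at least three neighbors in $G(A)$. In particular $c^*(A)<\infty$. Choose an independent set $I\subset J_r$ with $|I\cap F_v|=\alpha_v(A)$ for all $v$.

Fix $i<r$. Let $W=J_{i+1}\setminus J_i$, and let $\rho$ be the codimension of $H_{J_i}$ in $A_{J_{i+1}}\otimes K$. Put
\[
d_i=\trdeg(K_{J_{i+1}}/K_{J_i}),\qquad
c_i=\sum_v\max\bigl(|I\cap W\cap F_v|,\ \tfrac14|W\cap F_v|\bigr).
\]
We bound $d_i$ in two ways.

First, the map $\xi\mapsto(\partial_f(\xi))_{f\in W}$ on $A_{J_{i+1}}\otimes K$ has kernel $H_{J_i}$. So \eqref{eq:rel} gives $\rho$ independent relations among the $dx_f$, $f\in W$, in $\Omega_{K/K_{J_i}}$. Hence
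\begin{equation}\label{eq:first}
d_i\leq|W|-\rho .
\end{equation}

Second, fix a rational basis of $A_{J_{i+1}}$. The space $H_{J_i}$ projects isomorphically onto all but $\rho$ of the coordinates. The elements for which these coordinates are rational are Zariski dense in $H_{J_i}$. So we can choose such an element $\xi$ for which the rows of all $f\in W$ are nonzero. Let $K_0$ be generated over $K_{J_i}$ by the other $\rho$ coordinates of $\xi$. Apply Lemma \ref{lem:local} to $\sigma(\xi)$ at each vertex $v$, with index set $J_{i+1}\cap F_v$ and subset $W\cap F_v$. It shows that the $x_f$, $f\in W$, have transcendence degree at most $|W|-c_i$ over $K_0$. Hence
\begin{equation}\label{eq:second}
d_i\leq|W|-c_i+\rho .
\end{equation}

Adding \eqref{eq:first} and \eqref{eq:second} gives $d_i\leq|W|-c_i/2$. Since $\sum_ic_i\geq c^*(A)$, we obtain
\[
\trdeg(K_{J_r}/\C)\leq|J_r|-\tfrac12c^*(A).
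\]
Finally, as $H_{J_r}=A\otimes K$, equation \eqref{eq:rel} gives $s-\dim A$ independent relations among the $dx_f$, $f\notin J_r$, in $\Omega_{K/K_{J_r}}$. So
\[
\trdeg(K/K_{J_r})\leq|F\setminus J_r|-(s-\dim A).
\]
The sum of the last two inequalities is the assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:smooth}]
Apply the proposition to a component $Y$ of a fiber of $\Phi$. If $A=0$, then $\codim Y\geq s$. Otherwise the hypothesis gives $\codim Y>s-1$. The fiber is defined by $s$ equations, so $\codim Y=s$ in both cases. Now use Proposition \ref{prop:lift}(1).
\end{proof}

\section{Pre-log curves of arbitrary genus and lattice point count}\label{sec:count}

\subsection{The parallelotope}
Assume that $\sigma$ is injective on $S$. This holds when $c(A)>0$ for all $A\neq0$. Then
\[
\widetilde\Lambda=\{\xi\in S\mid\sigma(\xi)\in\Z^\Pi\}
\]
is a lattice which contains $\Lambda$ with finite index. For a character $\theta\colon\widetilde\Lambda\to\C^*$ put
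\[
Z_\theta=\{x\in X\mid x^{\sigma(\xi)}=\theta(\xi)\text{ for all }\xi\in\widetilde\Lambda\}.
\]
Then $Z$ is the disjoint union of the $Z_\theta$ with $\theta|_\Lambda=\varepsilon$.

Some of these sets are empty for an evident reason. Let $V_2$ be the set of 2-valent vertices of $L$. Let $v\in V_2$, and let $a<b$ be its two flags in $L$. For the other flags $f$ at $v$ put
\[
\zeta_f=\frac{x_f-x_a}{x_f-x_b}.
\]
Since $\xi_b=-\xi_a$, we have $\sigma_{ab}=0$ and $\sigma_{fb}=-\sigma_{fa}$. So the factor of $x^{\sigma(\xi)}$ at $v$ is $\prod_f\zeta_f^{\sigma_{fa}(\xi)}$, a monomial of total degree zero. For two such flags $f\neq f'$ at $v$, define $\kappa^{ff'}\in\Z^\Pi$ by $x^{\kappa^{ff'}}=\zeta_f/\zeta_{f'}$. This function never equals $1$ on $X$.

\begin{defn}
The character $\theta$ is \emph{degenerate} if some $\kappa^{ff'}$ equals $\sigma(\xi)$ for an element $\xi\in\widetilde\Lambda$ with $\theta(\xi)=1$.
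\end{defn}

Choose bases of $\Lambda$ and $\widetilde\Lambda$. Let $Q$ be the integral matrix whose rows express the first basis in the second. Let $\beta\in\{0,\frac12\}^s$ be such that $\exp(2\pi i\beta)$ lists the values of $\varepsilon$ on the first basis. Put
\[
P=Q\,[0,1)^s-\beta .
\]
The characters $\theta$ extending $\varepsilon$ correspond bijectively to the points $p\in P\cap\Z^s$: the values of $\theta$ on the second basis are $\exp(2\pi iQ^{-1}(p+\beta))$. For each $\xi\in\widetilde\Lambda=\Z^s$ such that $\sigma(\xi)$ is one of the $\kappa^{ff'}$, take those hyperplanes
\[
\xi\cdot Q^{-1}(p+\beta)=m,\qquad m\in\Z,
\]
which meet $P$. Let $\mathcal H$ be the union of all of them. Then $\theta$ is degenerate exactly when $p\in\mathcal H$.

\begin{thm}\label{thm:count}
Assume that $c(A)>2\dim A$ for every nonzero subspace $A\subset S$, and let $\theta$ extend $\varepsilon$. If $\theta$ is degenerate, then $Z_\theta$ is empty. Otherwise $Z_\theta$ is nonempty and irreducible of codimension $s$. Thus the irreducible components of $Z$ correspond bijectively to the lattice points of $P\setminus\mathcal H$.
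\end{thm}

Together with Theorem \ref{thm:1}, this gives Theorem \ref{thm:2}.

\subsection{A character sum}
We need an analogue of Lemma \ref{lem:local} over a finite field $\F_q$. We extend every multiplicative character, including the trivial one, by $\chi(0)=0$. Weil's bound \cite{W} states that
\[
\sum_{z\in\F_q}\prod_{i=1}^m\chi_i(z-a_i)=O(\sqrt q)
\]
if the $a_i$ are distinct and some $\chi_i$ is nontrivial. The constant depends only on $m$. We combine this with the usual Cauchy--Schwarz argument for bilinear sums, and with the decomposition of a graph that underlies Tutte's theorem on perfect 2-matchings.

\begin{lem}\label{lem:sum}
Let $\chi_{ij}$, $1\leq i<j\leq k$, be multiplicative characters of $\F_q$. Let $G$ be the graph on $\{1,\dots,k\}$ whose edges are the pairs with $\chi_{ij}$ nontrivial, and put
\[
\Sigma=\sum_{x\in\F_q^k}\ \prod_{i<j}\chi_{ij}(x_i-x_j).
\]
The following hold, with constants depending only on $k$.
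\begin{enumerate}
\item $\Sigma=O(q^{k-|I|/2})$ for every independent set $I$ of non-isolated vertices.
\item $\Sigma=O(q^{k-k'/8})$, where $k'$ is the number of non-isolated vertices.
\end{enumerate}
\end{lem}
\begin{proof}
Only points with distinct coordinates contribute. Summing over the coordinate of an isolated vertex multiplies the sum by a constant which is at most $q$. So we may assume $k'=k$.

(1) Fix distinct values $x_j$, $j\notin I$. For $i\in I$, let $g_i(z)$ be the product of the factors $\chi_{ij}(\pm(z-x_j))$ over the neighbors $j$ of $i$. We must sum $\prod_{i\in I}g_i(x_i)$ over values which are distinct from each other and from the fixed ones. By M\"obius inversion on the partitions of $I$, this sum is a linear combination, with bounded coefficients, of products
\begin{equation}\label{eq:blocks}
\prod_{D}\Bigl(\sum_{z\in\F_q}g_D(z)-\sum_{j\notin I}g_D(x_j)\Bigr),\qquad g_D=\prod_{i\in D}g_i ,
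\end{equation}
where $D$ runs over the blocks of a partition. The complete sum of $g_D$ is $O(q^{|D|/2})$. This is Weil's bound if $|D|=1$, and it is trivial otherwise. This proves (1).

(2) Write $N(I)$ for the set of neighbors of $I$. Choose an independent set $I$, possibly empty, for which $|I|-|N(I)|$ is maximal. Put $U=N(I)$, and let $W$ be the set of remaining vertices. Then $|I|\geq|U|$, and every independent set $I'\subset W$ has at least $|I'|$ neighbors in $W$.

Every subset $W'\subset W$ then has at least $|W'|$ neighbors in $W$. Indeed, let $I'$ be the set of isolated vertices of the subgraph induced on $W'$. The neighbors of $W'$ include $W'\setminus I'$ and the neighbors of $I'$, and the latter lie outside $W'$. By Hall's marriage theorem, there is a permutation of $W$ sending each vertex to a neighbor. Cut its cycles into paths with two or three vertices. Let $R$ contain one vertex of each path, namely the middle one if there are three, and let $C=W\setminus R$. Then $|C|\geq|W|/2$. Each $j\in C$ has a neighbor $\pi(j)\in R$ on its path, and the fibers of $\pi$ have at most two elements.

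Fix the coordinates in $U$. The functions $g_D$ depend only on these. Expanding \eqref{eq:blocks}, we write the sum over the coordinates in $I$ as a bounded number of terms. Each term is a constant of size $O(q^{|I|/2})$ times a product of bounded functions of single coordinates $x_j$, $j\in W$. Since $|I|/2+|W|/8\geq k/8$, it suffices to prove
\begin{equation}\label{eq:bilinear}
\Sigma':=\sum_{x_R,x_C}a(x_R)\,b(x_C)\prod_{j\in C}\Theta_j(x_R,x_j)=O(q^{7|W|/8}).
\end{equation}
Here $\Theta_j(x_R,z)=\prod_{i\in R}\chi_{ij}(\pm(x_i-z))$, the functions $a$ and $b$ are bounded, and $a$ vanishes unless the coordinates of $x_R$ are distinct.

The Cauchy--Schwarz inequality in $x_C$ gives
\[
|\Sigma'|^2\leq O(q^{|C|})\sum_{x_R,x_R'}\ \prod_{j\in C}\Bigl|\sum_z\Theta_j(x_R,z)\overline{\Theta_j(x_R',z)}\Bigr| ,
\]
where each of $x_R$ and $x_R'$ has distinct coordinates. Let $R_0$ be the set of $i\in R$ such that $x_i'$ occurs among the coordinates of $x_R$. There are $O(q^{2|R|-|R_0|})$ pairs with a given $R_0$. If $\pi(j)\notin R_0$, the inner sum has a nontrivial character at the point $x'_{\pi(j)}$, so it is $O(\sqrt q)$. There are at most $2|R_0|$ other indices $j$. Hence the product is $O(q^{|C|/2+|R_0|})$, and
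\[
|\Sigma'|^2=O(q^{2|R|+3|C|/2}).
\]
Thus $\Sigma'=O(q^{|W|-|C|/4})$, which gives \eqref{eq:bilinear}.
\end{proof}

\subsection{Counting the families}
\begin{proof}[Proof of Theorem \ref{thm:count}]
The first assertion is clear. Let $\mathbb G$ be the torus whose coordinates are all the $\zeta_f$. Let $X_1$ be the factor of $X$ belonging to the vertices outside $V_2$. Then $x^{\sigma(\xi)}$ is the product of a character of $\mathbb G$ and a function on $X_1$. So the equations of $Z_\theta$ define a closed subset $Z'\subset\mathbb G\times X_1$. Apart from the free coordinates $x_a\ne x_b$ at the vertices of $V_2$, the set $Z_\theta$ is the open part of $Z'$ where $\zeta_f\neq1$ and $\zeta_f\neq\zeta_{f'}$ for flags at the same vertex. Let $m=\dim(\mathbb G\times X_1)$.

\smallskip
\emph{Step 1: $Z'$ is nonempty and irreducible of codimension $s$.}
The values of $\theta$ are roots of unity, so $Z'$ is defined over a ring of cyclotomic integers. Reduce it modulo a prime, and let $\F_q$ be a finite extension of the residue field. Let $\psi$ generate the character group of $\F_q^*$. Orthogonality gives
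\[
\#Z'(\F_q)=\frac1{(q-1)^s}\sum_{\xi\in\widetilde\Lambda/(q-1)\widetilde\Lambda}\overline{\psi(\theta(\xi))}\sum_{x\in(\mathbb G\times X_1)(\F_q)}\psi\bigl(x^{\sigma(\xi)}\bigr).
\]
For $\xi=0$ the inner sum is $q^m+O(q^{m-1})$.

Sort the other classes $\xi$ by the set $\Pi_0\subset\Pi$ of pairs with $\sigma_{ff'}(\xi)\equiv0\bmod{(q-1)}$. We have $\Pi_0\neq\Pi$, because $\sigma(\widetilde\Lambda)$ is saturated in $\Z^\Pi$. Let $A\subset S$ be the common kernel of the $\sigma_{ff'}$ with $(f,f')\in\Pi_0$. By the Smith normal form, there are $O(q^{\dim A})$ classes with a given $\Pi_0$.

The sum over $\mathbb G$ is zero unless $\Pi_0$ contains all pairs at the vertices of $V_2$. So assume that it does. Then no flag at these vertices detects $A$, and $c(A)$ is the finite sum \eqref{eq:c}. The sum over $X_1$ is a product of sums as in Lemma \ref{lem:sum}, one for each vertex, with characters $\psi^{\sigma_{ff'}(\xi)}$. The graph of nontrivial characters contains $G(A)$, and the flags outside $L$ are independent in it. Hence the inner sum is $O(q^{m-c(A)/2})$. It is also $O(q^{m-1/2})$, since this graph has an edge.

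If $A\neq0$, then $c(A)/2\geq\dim A+\frac18$, because $4c(A)$ is an integer. So each $\Pi_0$ contributes $O(q^{m-1/8})$ to the double sum, whether or not $A$ is zero. We obtain
\[
\#Z'(\F_q)=q^{m-s}\bigl(1+O(q^{-1/8})\bigr).
\]
By the Lang--Weil estimate \cite{LW}, a geometrically irreducible variety of dimension $d$ has $q^d(1+O(q^{-1/2}))$ points over $\F_q$. So the reduction of $Z'$ has dimension $m-s$, and it has exactly one geometric component of this dimension. For almost all primes, the dimension and the number of such components are the same as over $\C$. Every component of $Z'$ has dimension at least $m-s$, so Step 1 follows.

\smallskip
\emph{Step 2: if $\theta$ is not degenerate, then $Z_\theta$ is not empty.}
The set $Z'$ is invariant under a common rescaling of the $\zeta_f$ at one vertex, so no $\zeta_f$ is identically $1$ on it. It remains to show that no $\zeta_f/\zeta_{f'}$ is identically $1$ on $Z'$. Write $\kappa=\kappa^{ff'}$. If $\kappa=\sigma(\xi)$ for some $\xi\in S$, then $\xi\in\widetilde\Lambda$ and $\zeta_f/\zeta_{f'}=\theta(\xi)\neq1$ on $Z'$.

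Otherwise the space of arrays $S^+=\sigma(S)+\Q\kappa$ has dimension $s+1$. Let $S_1\subset S^+$ consist of the arrays which are zero at the vertices of $V_2$. We claim that $c^*(A)>2\dim A-2$ for every nonzero $A\subset S_1$. This is clear if $\dim A=1$. If $\dim A\geq2$, then $A'=\sigma^{-1}(A)\subset S$ has dimension at least $\dim A-1$, and $c(A')$ is finite. The flags outside $L$ are still independent in $G(A)$, so
\[
c^*(A)\geq c(A')>2\dim A-2 .
\]

Suppose that $\zeta_f/\zeta_{f'}=1$ on $Z'$. As $Z'$ is irreducible, the monomials of all integral arrays in $S^+$ are then constant on it. By the claim and Proposition \ref{prop:cliff}, the image of $Z'$ in $X_1$ has codimension at least $\dim S_1$. The fibers of $Z'\to X_1$ have codimension at least $s+1-\dim S_1$ in $\mathbb G$. So $Z'$ has codimension at least $s+1$, which contradicts Step 1.
\end{proof}

\begin{cor}\label{cor:uncond}
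Assume that the finite sum $\sum_v\max(o_v(A),\frac14k_v(A))$ is greater than $2\dim A$ for every nonzero $A\subset S$. Then $(\Gamma,h)$ is smoothable, and there are exactly $[\widetilde\Lambda:\Lambda]$ families of pre-log curves.
\end{cor}
\begin{proof}
If $\sigma(\xi)=\kappa^{ff'}$, then the sum for $A=\Q\xi$ equals $2$. So there is no such $\xi$, and $\mathcal H$ is empty.
\end{proof}

\section{Examples}\label{sec:ex}
\subsection{Repeated spanning}
We first give a sufficient condition which does not require computing the subspaces $A$.

\begin{example}
Let $V'$ be a set of vertices of $L$ which meets every cycle in $L$, and let $m_v$ be the valence of $v$ in $L$. Suppose that at each $v\in V'$ the vectors of the flags outside $L$ include $2m_v-1$ disjoint bases of $N_\Q$. Then $(\Gamma,h)$ is smoothable.

Indeed, let $A\neq0$, and let $A_v$ be its image in $M_\Q^{F_v}$. A stress which vanishes at all vertices of $V'$ is a cycle supported on a forest, so it is zero. Hence $\sum_{v\in V'}\dim A_v\geq\dim A$. Pairing with one basis embeds $A_v$ in a sum of spaces of dimension $m_v-1$, one for each flag of the basis which detects $A$. So
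\[
o_v(A)\geq\frac{2m_v-1}{m_v-1}\dim A_v,
\]
and Corollary \ref{cor:uncond} applies.
\end{example}

\subsection{Sharpness of the inequalities}
Below, a \emph{polygon} in a rational subspace of $N_\R$ is a closed path of non-contracted edges which starts at the origin and spans the subspace. Each of its other corners is balanced by one unbounded edge. The vectors of its first and last flags can be any nonzero lattice vectors of the subspace. A stress is constant along a polygon and annihilates the subspace. So no flag at these corners detects a stress, and the corners do not contribute to $\Phi$.

\begin{proof}[Proof of Theorem \ref{thm:3}]
Let $N=\Z^g$ with basis $e_1,\dots,e_g$, and put $\one=\sum_je_j$. Take a vertex $v$ at the origin. For each $j$, attach to it a polygon in the hyperplane $e_j^\vee=0$, both of whose flags at $v$ have the vector $e_j-\one$. These $2g$ vectors sum to $-(2g-2)\one$. We balance $v$ by unbounded edges in one of two ways:
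\begin{enumerate}
\item by $2g-2$ edges with vector $\one$;
\item by $2g-1$ edges with vector $\one$ and one with vector $-\one$.
\end{enumerate}
The lattice $\Lambda$ has a basis $\xi^1,\dots,\xi^g$, where $\xi^j$ is $e_j^\vee$ along the $j$-th polygon. Every unbounded edge at $v$ detects every nonzero stress. So for $A\neq0$ we have $c(A)=2g-2$ in case (1), and $c(A)=2g$ in case (2).

Let $p_j,p_j'$ be the coordinates of the two flags of the $j$-th polygon at $v$. Let $R(z)=\prod(z-a)^{\pm1}$, where $a$ runs over the coordinates of the flags at $v$ with vector $\pm\one$. The form
\[
\omega=\frac{R(z)\,dz}{\prod_i(z-p_i)(z-p_i')}
\]
is regular at infinity. Up to a constant, the $j$-th coordinate of $\varphi_v$ is $R(z)/\prod_{i\neq j}(z-p_i)(z-p_i')$, and $\Phi_{\xi^j}$ is the ratio of its values at $p_j$ and $p_j'$. Therefore
\begin{equation}\label{eq:res}
\Phi_{\xi^j}=-\Res_{p_j}\omega\,/\Res_{p_j'}\omega .
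\end{equation}
So $x\in Z$ if and only if the residues at $p_j$ and $p_j'$ cancel for every $j$.

In case (2), the form $\omega$ has exactly one more simple pole, so $Z$ is empty by the residue theorem. On the other hand, each 2-valent vertex of $L$ has only one flag outside $L$. So $\mathcal H$ is empty, while $P$ contains $[\widetilde\Lambda:\Lambda]\ge1$ lattice points. This proves (2).

In case (1), fix distinct points $p_j,p_j'$ and take a general linear combination of the forms $dz/((z-p_j)(z-p_j'))$. By Bertini's theorem it has $2g-2$ simple zeros, all in $\C$. These give a point of $Z$. Also
\[
\frac{\partial\log\Phi_{\xi^j}}{\partial a}=\frac1{a-p_j}-\frac1{a-p_j'},\qquad j=1,\dots,g,
\]
are linearly independent functions of $a$, and there are at least $g$ points $a$. So $\Phi$ is dominant, and there is a regular 3-valent resolution.

Now replace one unbounded edge at $v$ by a bounded edge $e_0=\{f,\bar f\}$, where $v(f)=v$. Let it end in a vertex $w$ with two unbounded flags $f',f''$ of vectors $e_1$ and $\one-e_1$. Choose its length $\ell_0$ smaller than the minimum $\ell$ of the other lengths. This does not affect any of the properties above. We show that the resulting curve is not smoothable.

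Use the notation of Subsection \ref{subsec:eq}, and put $\Psi_j=\prod_{b\in F}\lambda_b(x,q)^{\xi^j_b}$. Suppose first that $q_e=0$ for all $e\neq e_0$, and that $q_{e_0}\ne0$. Then the components of $v$ and $w$ merge into one sphere, with the coordinate $z$ of $v$. The flags $f',f''$ lie at the points
\[
a'=x_f+\frac{q_{e_0}}{x_{f'}-x_{\bar f}},\qquad a''=x_f+\frac{q_{e_0}}{x_{f''}-x_{\bar f}},
\]
and $\Psi_j$ is the function $\Phi_{\xi^j}$ of the graph with $e_0$ collapsed. Define $\omega$ as before, with $a''$ in place of $x_f$. For $j\geq2$, the function $\Psi_j$ is given by \eqref{eq:res}. For $j=1$, it is given by \eqref{eq:res} multiplied by the cross ratio
\[
\rho=\frac{(p_1-a')(p_1'-a'')}{(p_1-a'')(p_1'-a')}.
\]

Along a smoothing we would have $\Psi_j=1$ for all $j$. Setting $q_e=0$ for $e\neq e_0$ changes $\Psi_j$ by $O(t^\ell)$. Hence
\[
\Res_{p_j}\omega+\Res_{p_j'}\omega=O(t^\ell)
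\]
for $j\geq2$, and by the residue theorem also for $j=1$. The individual residues have nonzero limits, so the equation for $\Psi_1$ gives $\rho=1+O(t^\ell)$. But $\rho-1$ is a unit times $a'-a''$, which has the same order as $t^{\ell_0}$. This contradicts $\ell_0<\ell$ and proves (1).
\end{proof}

\begin{example}\label{ex:quarter}
We show that the factor $\frac14$ in Theorem \ref{thm:1} cannot be increased, for any $s\geq2$. Put $r=s-1$ and $M=\Z^s\oplus\Z^s$. For $b\in\Q^s$ put
\[
\iota_1(b)=(b,0),\qquad\iota_2(b)=(0,b),\qquad\iota_3(b)=(-b,-b),
\]
and let $N_i\subset N_\R$ be the annihilator of the image of $\iota_i$. Take a connected bipartite 3-valent graph with vertices $v_1^\pm,\dots,v_r^\pm$, the two signs giving the two classes. Color its edges by $1,2,3$ so that each color occurs at each vertex. Place all vertices at the origin, and replace each edge of color $i$ by a polygon in $N_i$. Use the same three general vectors at $v_j^+$ and at $v_j^-$, and balance each of these vertices by one unbounded edge. Its vector is a pair $(\mu_j,\nu_j)$ of general linear forms on $\Q^s$.

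A stress has values $\iota_1(b_1),\iota_2(b_2),\iota_3(b_3)$ at such a vertex, and they sum to zero only if $b_1=b_2=b_3$. Thus $S=\Q^s$, where $b$ has the values $\pm\iota_i(b)$ at $v_j^\pm$. A subspace $A$ is detected by all eight flags at $v_j^\pm$, unless $\mu_j$ and $\nu_j$ both vanish on it. If this happens for $m\geq1$ values of $j$ and $A\neq0$, then $\dim A\leq s-2m\leq r-m$. Hence
\[
\sum_vk_v(A)\geq8\dim A\quad(A\neq S),\qquad\sum_vk_v(S)=8\dim S-8 .
\]
So the hypothesis of Theorem \ref{thm:1} would hold with any factor larger than $\frac14$.

However, the factors of $\Phi$ at $v_j^+$ and $v_j^-$ cancel when the two cross ratios agree. So $Z$ contains a subvariety of codimension $r<s$. By Corollary \ref{cor:iff}, there are non-smoothable pre-log curves after unbounded edges are replaced by suitable trees. This replacement changes none of the numbers $k_v(A)$.
\end{example}

\subsection{A smoothable curve with no 3-valent deformation}
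Nishinou asked whether a smoothable tropical curve can fail to deform into an immersive one, that is, into a 3-valent curve of the same genus without contracted edges \cite[Subsection 5.1]{N1}. He notes there that this does not happen in genus one. It does happen in genus two.

\begin{example}
We modify the superabundant curve of genus two in \cite[Section 3]{N1}. In $\R^3$, join $v=(0,0,1)$ to $w=(0,0,0)$ by the three paths
\[
v,\quad v+d_i,\quad w+d_i,\quad w,
\]
where $d_1=e_1$, $d_2=e_2$ and $d_3=-e_1-e_2$. Give the first edge of the $i$-th path weight $i$, and all other bounded edges weight one. Balance the six corners by unbounded edges. Balance $v$ by a fourth flag, which is unbounded with vector $(2,1,0)$.

The space $S$ is spanned by the stress $\xi$ with values $e_2^\vee$, $-e_1^\vee$, $e_1^\vee-e_2^\vee$ along the three paths. At $v$ we have
\[
(\sigma_{14},\sigma_{24},\sigma_{34})(\xi)=(1,-2,1).
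\]
So $\Phi_\xi$, as a function of $x_4$, is a nonzero multiple of $(x_4-x_1)(x_4-x_3)/(x_4-x_2)^2$. It takes the value $1$ on $\mathbb P^1\setminus\{x_1,x_2,x_3\}$, so $Z$ is not empty. Since $c(S)=1$, the curve is smoothable by Theorem \ref{thm:1}.

Now resolve $v$ by a new edge which separates the flags $i$ and $4$ from the other two, and extend $\xi$ to a cycle on the new graph. Every tropical curve of this type satisfies $\sum_e\ell_e\langle\xi_f,u_f\rangle=0$, where $f$ is either flag of $e$. The only nonzero coefficient in this sum is that of the new edge, which is $\sigma_{i4}(\xi)$. So the new edge must have length zero in each of the three resolutions.
\end{example}

\end{document}
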